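# A short proof that universally CH₀-trivial varieties have trivial Brauer group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Auel, Bigazzi, Böhning and von Bothmer proved that a smooth proper universally $\mathrm{CH}_0$-trivial variety has universally trivial Brauer group, including the $p$-torsion in characteristic $p$. We give a shorter proof with fewer prerequisites. We evaluate Brauer classes on coherent sheaves, using determinants, so that the compatibilities needed for zero-cycles reduce to the determinant of a block triangular matrix. The projective line is handled by Riemann–Roch, without Tsen's theorem or flat cohomology.

## 1. Introduction

Write $\operatorname{Br}(Y)=H^2_{\text{ét}}(Y,\mathbb G_m)$. A variety is an integral separated scheme of finite type over a field.

**Theorem** ([ABBB, Theorem 1.1]). *Let $X$ be a smooth proper variety over an arbitrary field $k$. Suppose that $\deg\colon \mathrm{CH}_0(X_F)\to\mathbb Z$ is an isomorphism for every field extension $F/k$. Then $\operatorname{Br}(F)\to\operatorname{Br}(X_F)$ is an isomorphism for every field extension $F/k$.*

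### Known proofs

For torsion prime to the characteristic, the theorem follows from Merkurjev's theorem on cycle modules [Mer, Theorem 2.11]. The proof of the full statement in [ABBB] uses corestrictions to construct a pairing $\mathrm{CH}_0(X)\times\operatorname{Br}(X)\to\operatorname{Br}(k)$. The simplest account we know is that of Colliot-Thélène and Skorobogatov [CTS, §6.4]. It uses the same pairing, and rests on their treatment of corestriction (§3.8) and of Brauer groups of curves (§5.6). More general theorems, with longer proofs, are due to Otabe [Ota], Binda–Rülling–Saito [BRS] and Kai–Otabe–Yamazaki [KOY].

### What is new

Our contribution is a simplification of the proof. We keep the outline of [ABBB]: compare the generic point with a zero-cycle of degree one, and reduce to $\mathbb P^1$. We replace the two technical parts.

1. We evaluate a Brauer class on a family of finite-length *sheaves* (Lemma 1). The value is additive and commutes with base change directly from its definition. This removes the normalisation of curves, the transitivity of corestriction, the projection formula and the separate computation for non-reduced fibres.
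2. We prove the required fact about $\mathbb P^1$ by counting global sections of an Azumaya algebra (Lemma 2). This removes the dependence on Tsen's theorem and on the additional theory usually used over imperfect fields.

No step distinguishes between characteristics, or between separable and inseparable extensions. Section 5 gives an itemised comparison.

The tools have precedents. Determinants of finite flat modules underlie the norm constructions of Grothendieck and Deligne [SGA4, XVII, §6.3], and for a structure sheaf our construction is the usual corestriction. Using modules in place of cycles is familiar from $K$-theory [Gra]. Riemann–Roch for division algebras over function fields goes back to Witt [Wit]. The statement of Lemma 2 is classical, and we claim no priority for its proof.

### Results used

Besides basic properties of coherent sheaves and Azumaya algebras, we use four textbook facts.

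**(A)** If $p\colon Z\to S$ is finite, then pull-back $H^2(S,p_*\mathbb G_m)\to H^2(Z,\mathbb G_m)$ is an isomorphism, because $p_*$ is exact on étale sheaves [Mil, II.3.6].

**(B)** On a noetherian scheme of dimension one, every class in $H^2(-,\mathbb G_m)$ is the class of an Azumaya algebra [Gro, II, Corollaire 2.2].

**(C)** A zero-cycle rationally equivalent to zero on a scheme $Y$ of finite type over a field has the form $\sum_i\bigl([V_i(0)]-[V_i(\infty)]\bigr)$. Here the $V_i\subset Y\times\mathbb P^1$ are finitely many integral closed curves dominating $\mathbb P^1$, and $V_i(t)\subset Y$ is the scheme-theoretic fibre [Ful, Proposition 1.6]. This is often taken as the definition of rational equivalence.

**(D)** If $X$ is a smooth variety over $k$, then $\operatorname{Br}(X)\to\operatorname{Br}(k(X))$ is injective [Gro, II, §1], [CTS, §3.5].

## 2. The value of a Brauer class on a sheaf

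Fix a proper $k$-scheme $X$ and a class $\alpha\in\operatorname{Br}(X)$. Let $S$ be a noetherian $k$-scheme. A *family over $S$* is a coherent sheaf $M$ on $X\times_kS$ that is flat over $S$ and whose support is finite over $S$.

When $S$ is the spectrum of a field $F$, a family is just a sheaf of finite length on $X_F$. Its cycle $[M]=\sum_x\operatorname{length}(M_x)[x]$ lists its composition factors, and has degree $h^0(M)=\dim_FH^0(X_F,M)$.

Given a family $M$, choose a closed subscheme $Z\subset X\times_kS$ whose ideal annihilates $M$ and whose projection $p\colon Z\to S$ is finite. By (A), the pull-back of $\alpha$ to $Z$ comes from a unique class
$$\alpha_Z\in H^2(S,p_*\mathbb G_m).$$
The sheaf $p_*M$ is a vector bundle on $S$. For $U\to S$ étale, a unit on $Z\times_SU$ acts on $(p_*M)_U$ by multiplication. Taking its determinant defines a homomorphism of étale sheaves $\det_M\colon p_*\mathbb G_m\to\mathbb G_m$. Put
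$$\alpha(M)=(\det\nolimits_M)_*\,\alpha_Z\in\operatorname{Br}(S).$$

**Lemma 1.** *The class $\alpha(M)$ does not depend on $Z$, and has the following properties.*

- **(a)** *For a morphism $g\colon T\to S$ of noetherian $k$-schemes, $\alpha(M_T)=g^*\alpha(M)$.*
- **(b)** *For an exact sequence of families $0\to M'\to M\to M''\to0$, we have $\alpha(M)=\alpha(M')+\alpha(M'')$.*
- **(c)** *If $\mathcal O_x$ is the structure sheaf of the graph of a $k$-morphism $x\colon S\to X$, then $\alpha(\mathcal O_x)=x^*\alpha$.*
- **(d)** *If $S=\operatorname{Spec}k$ and $\alpha$ is the pull-back of $a\in\operatorname{Br}(k)$, then $\alpha(M)=h^0(M)\,a$.*

*Proof.* The isomorphism in (A) is a pull-back map, and pull-backs compose. Hence the formation of $\alpha_Z$ commutes with restriction to a closed subscheme of $Z$ and with base change on $S$.

Every choice of $Z$ contains the subscheme $Z_0$ defined by the annihilator of $M$. A unit acts on $M$ through its restriction to $Z_0$, so $Z$ and $Z_0$ give the same class.

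(a) Compute $\alpha(M_T)$ with $Z\times_ST$. The associated vector bundle is $g^*p_*M$, and determinants commute with pull-back.

(b) A choice of $Z$ for $M$ also serves for $M'$ and $M''$. The sequence of vector bundles $0\to p_*M'\to p_*M\to p_*M''\to0$ is exact, and multiplication by a unit preserves $p_*M'$. Locally its matrix is therefore block triangular, so $\det_M=\det_{M'}\cdot\det_{M''}$. Apply the additive functor $H^2(S,-)$.

(c) Take $Z$ to be the graph. Then $p$ identifies $Z$ with $S$, and $\det_M$ is the identity.

(d) Here $\alpha_Z$ is the image of $a$ under the map $\mathbb G_m\to p_*\mathbb G_m$ given by scalars. A scalar $\lambda$ has determinant $\lambda^{h^0(M)}$. ∎

## 3. The projective line

**Lemma 2.** *For any field $K$ and any $\beta\in\operatorname{Br}(\mathbb P^1_K)$, the restrictions $\beta|_0$ and $\beta|_\infty$ are equal in $\operatorname{Br}(K)$.*

*Proof.* We first represent $\beta$ by an Azumaya algebra $A$ whose generic fibre is a division algebra. By (B), some Azumaya algebra $B$ represents $\beta$. Intersect $B$ with a minimal right ideal of its generic fibre. This gives a nonzero right ideal $I\subset B$, which is torsion-free and hence a vector bundle. Put $A=\mathcal End_B(I)$.

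Étale locally, $B=\mathcal End(E)$ and $I=W\otimes E^\vee$ for vector bundles $E$ and $W$, and then $A=\mathcal End(W)$. So $A$ is Azumaya, and the natural map $A\otimes B^{\mathrm{op}}\to\mathcal End_{\mathcal O}(I)$ is an isomorphism. Thus $A$ represents $\beta$. Its generic fibre is a division algebra by Schur's lemma.

Now $D=H^0(\mathbb P^1_K,A)$ is a finite-dimensional $K$-algebra without zero divisors, hence a division algebra. For each $t\in\mathbb P^1(K)$, the evaluation homomorphism $D\to A|_t$ is therefore injective.

The reduced trace form $(a,b)\mapsto\operatorname{Trd}(ab)$ is perfect, as it is for a matrix algebra over any commutative ring. So $A\cong A^\vee$, and $\deg A=0$. By Riemann–Roch,
$$\dim_KD\ \ge\ \chi(A)=\deg A+\operatorname{rk}A=\dim_KA|_t .$$
Hence evaluation is an isomorphism of algebras, and $A|_0\cong D\cong A|_\infty$. ∎

## 4. Proof of the theorem

For any $F/k$, the scheme $X_F$ is smooth and proper and satisfies the same hypothesis over $F$. It is connected, since each connected component contributes a nonzero direct summand to $\mathrm{CH}_0(X_F)\cong\mathbb Z$. So $X_F$ is a variety, and it suffices to treat $F=k$.

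Write a zero-cycle of degree one on $X$ as $[P]-[Q]$, where $P$ and $Q$ are direct sums of structure sheaves of closed points. Thus $h^0(P)-h^0(Q)=1$. We show that
$$\rho\colon\operatorname{Br}(X)\to\operatorname{Br}(k),\qquad \rho(\alpha)=\alpha(P)-\alpha(Q),$$
is inverse to pull-back. By Lemma 1(d), $\rho(a_X)=a$ for all $a\in\operatorname{Br}(k)$. It remains to prove that $\alpha=\rho(\alpha)_X$ for all $\alpha\in\operatorname{Br}(X)$.

Let $K=k(X)$, and let $\eta\colon\operatorname{Spec}K\to X$ be the generic point. The cycle $[\mathcal O_\eta]+[Q_K]-[P_K]$ on $X_K$ has degree zero, so by hypothesis it is rationally equivalent to zero. Choose curves $V_i\subset X\times_k\mathbb P^1_K$ for it as in (C). Each $V_i$ is an integral curve, proper and dominant over $\mathbb P^1_K$, hence finite and flat over $\mathbb P^1_K$. So $N=\bigoplus_i\mathcal O_{V_i}$ is a family over $\mathbb P^1_K$, and its fibres satisfy
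$$[\mathcal O_\eta]+[Q_K]-[P_K]=[N_0]-[N_\infty]$$
as cycles.

This says that $\mathcal O_\eta\oplus Q_K\oplus N_\infty$ and $P_K\oplus N_0$ have the same composition factors. By Lemma 1(b), $\alpha$ takes the same value on these two sheaves. By Lemma 1(a) and (c), that equality reads
$$\eta^*\alpha+\alpha(Q)_K+\alpha(N)|_\infty=\alpha(P)_K+\alpha(N)|_0\qquad\text{in }\operatorname{Br}(K).$$
The two terms involving $\alpha(N)\in\operatorname{Br}(\mathbb P^1_K)$ cancel by Lemma 2. Thus $\eta^*\alpha=\rho(\alpha)_K$, and (D) gives $\alpha=\rho(\alpha)_X$. ∎

## 5. Comparison with the proof by corestrictions

The numbering below refers to the arXiv version of [ABBB].

| Step in the proof by corestrictions | Here |
|---|---|
| Corestriction, with base change and the degree formula (Proposition 2.1) | Lemma 1(a), (d) |
| Transitivity of corestriction (Proposition 2.1) | Not needed |
| Normalisation of curves and the projection formula (Lemma 3.2) | Not needed |
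| Corestriction from a non-reduced fibre, computed from its residue fields (Lemma 3.4) | Additivity, Lemma 1(b) |
| Compatibility of the pairing with the extension $k(X)/k$ (§4, using [GLL]) | Lemma 1(a) again |
| $\operatorname{Br}(\mathbb P^1_K)=\operatorname{Br}(K)$, quoted (Proposition 3.3) | Lemma 2, proved by Riemann–Roch |

The first saving comes from the choice of definition. The usual pairing is defined one residue field at a time, so one must check how it interacts with multiplicities, push-forward and extension of scalars. A sheaf on $X$ already carries the multiplicities and the residue degrees, and its determinant commutes with every base change. The appeal to [GLL] can also be avoided with corestrictions, by using the formula for non-reduced schemes again. Here it requires no separate argument.

The second saving matters even when $k$ is algebraically closed. In characteristic $p$, the field $K=k(X)$ is imperfect as soon as $\dim X>0$. The usual computation of $\operatorname{Br}(\mathbb P^1_K)$ then needs Tsen's theorem over the algebraic closure, a further argument to descend to the separable closure, and the Hochschild–Serre spectral sequence; see [Gro, III, §5] and [CTS, §§5.2, 5.6]. Lemma 2 uses none of these.

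## References

[ABBB] A. Auel, A. Bigazzi, C. Böhning, H.-C. Graf von Bothmer, *Universal triviality of the Chow group of 0-cycles and the Brauer group*, Int. Math. Res. Not. (2021); arXiv:1806.02676.

[BRS] F. Binda, K. Rülling, S. Saito, *On the cohomology of reciprocity sheaves*, Forum Math. Sigma 10 (2022); arXiv:2010.03301.

[CTS] J.-L. Colliot-Thélène, A. N. Skorobogatov, *The Brauer–Grothendieck Group*, Springer, 2021.

[Ful] W. Fulton, *Intersection Theory*, 2nd ed., Springer, 1998.

[GLL] O. Gabber, Q. Liu, D. Lorenzini, *The index of an algebraic variety*, Invent. Math. 192 (2013).

[Gra] D. R. Grayson, *Weight filtrations via commuting automorphisms*, K-Theory 9 (1995).

[Gro] A. Grothendieck, *Le groupe de Brauer I, II, III*, in *Dix exposés sur la cohomologie des schémas*, North-Holland, 1968.

[KOY] W. Kai, S. Otabe, T. Yamazaki, *Unramified logarithmic Hodge–Witt cohomology and $\mathbb P^1$-invariance*, Forum Math. Sigma 10 (2022); arXiv:2105.07433.

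[Mer] A. Merkurjev, *Unramified elements in cycle modules*, J. London Math. Soc. 78 (2008).

[Mil] J. S. Milne, *Étale Cohomology*, Princeton University Press, 1980.

[Ota] S. Otabe, *On the mod $p$ unramified cohomology of varieties having universally trivial Chow group of zero-cycles*, Manuscripta Math. 171 (2023).

[SGA4] M. Artin, A. Grothendieck, J.-L. Verdier, *Théorie des topos et cohomologie étale des schémas*, Tome 3, Lecture Notes in Math. 305, Springer, 1973; Exposé XVII by P. Deligne.

[Wit] E. Witt, *Riemann-Rochscher Satz und Z-Funktion im Hyperkomplexen*, Math. Ann. 110, 12–28.
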